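\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FWS}{\mathbf{FWS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{Representation stability for moduli of $G$-covers}
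\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove representation stability for the moduli stacks of pointed admissible $G$-covers, for every finite group $G$ and with integer coefficients. The same is proved for $G$-equivariant stable maps to an arbitrary projective variety, and for the open Hurwitz spaces of framed covers. In each case, homology in a fixed degree is a finitely presented representation of a category of $G$-surjections. It follows that torsion is bounded and that Betti numbers have rational generating functions. We also deduce that each Betti number of the normalized Harris--Mumford space of covers of fixed degree is eventually a quasi-polynomial in the genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{SS}, Sam and Snowden introduced the category $\FS_G$ of $G$-surjections and proved noetherianity and rationality theorems for representations of its opposite. For trivial $G$, Tosteson \cite{T1} found a major geometric application: the rational homology of $\Mbar_{g,n}$ in a fixed degree is a finitely generated $\FS^{\op}$-module. The counterpart of $\Mbar_{g,n}$ with wreath product symmetry is the space of pointed admissible $G$-covers. Chang-Lee, Kannan, and Tosteson \cite{CKT} proved a stability theorem for its rational homology when $G$ is abelian. Here we treat all finite groups, integrally, and we allow the covers to map to any projective $G$-variety.

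\subsection{Pointed $G$-covers}

Let $G$ be a finite group acting on a complex projective variety $V$, which may be singular or reducible. Put $W=V/G$, and fix an ample line bundle on $W$ and integers $g,d \ge 0$. For a finite set $T$, let $X_T=X_{g,T}(V,d)$ be the stack parametrizing the following data:
\begin{itemize}
\item a stable map $\bar f \colon (C,(p_t)_{t\in T}) \to W$ of genus $g$ and degree $d$;
\item an admissible $G$-cover $E \to C$, possibly disconnected, branched only over the markings and nodes;
\item an equivariant map $f \colon E \to V$ inducing $\bar f$;
\item a point $x_t \in E$ over each $p_t$.
\end{itemize}
This is a proper Deligne--Mumford stack \cite{AV,ACV,JKK}. The wreath product $G^n \rtimes S_n$ acts on $X_n=X_{[n]}$. When $V$ is a point, $X_n$ is the compactified Hurwitz stack of pointed admissible covers. When $G$ is trivial, it is the Kontsevich space.

A {\bf framing} consists of a real ray in the tangent line at each $x_t$, together with a $G$-equivariant choice, at each node of $E$, of a ray in the tensor product of the two tangent lines. Framed objects form a compact topological stack $X_T^{\fr}$, and the fibers of $X_T^{\fr} \to X_T$ are tori.

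\begin{remark}
Suppose $V$ is a point, $n \ge 1$, and $2g-2+n>0$. Then $X_n^{\fr}$ is a torus bundle over the real oriented blow-up of $X_n$ along its boundary. It is homotopy equivalent to its interior, the Hurwitz space of framed covers of {\it smooth} curves. Hence
\[
\rH_i(X_n^{\fr};\bZ)=\rH_i(\mathrm{Mod}(\Sigma);\bZ[\mathrm{Bun}_G(\Sigma)]),
\]
where $\Sigma$ is a surface of genus $g$ with $n$ boundary circles, and $\mathrm{Bun}_G(\Sigma)$ is the set of $G$-bundles on $\Sigma$ trivialized at a base point on each circle.
\end{remark}

\subsection{The category $\FS_{G,N}$}

A morphism $T \to S$ in $\FS_G$ is a surjection $\phi \colon T \to S$ of finite sets together with a function $\rho \colon T \to G$. Composition is given by $(\psi,\sigma)(\phi,\rho)=(\psi\phi,(\sigma\circ\phi)\cdot\rho)$.

Let $N$ be the exponent of $G$. We define $\FS_{G,N} \subset \FS_G$ by requiring every fiber of $\phi$ to have cardinality $1$ modulo $N$. The reason for this condition is the identity $m^{N+1}=m$ in $G$: a branch point with monodromy $m$ can be split into $N+1$ branch points with monodromy $m$. Such a splitting involves only the cyclic group $\langle m \rangle$, and so it is unaffected by braiding. Our main result says that these very special operations control all of the homology.

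\begin{theorem} \label{main}
For all $G$, $V$, $g$, $d$, and $i$, the assignments
\[
T \mapsto \rH_i(X_T;\bZ) \qquad \text{and} \qquad T \mapsto \rH_i(X^{\fr}_T;\bZ)
\]
are finitely presented representations of $\FS_{G,N}^{\op}$.
\end{theorem}

In other words, all $i$-dimensional classes, for all $n$, come from finitely many by splitting, translating, and relabeling marked points. So do all linear relations between them.

The proof has two steps. We first treat covers of rooted genus $0$ curves, by induction on $i$. We then cut a general curve into a core and a collection of genus $0$ branches. The cores with many branches contribute only to homology of high degree. Noetherianity of $\FS_{G,N}^{\op}$ allows us to pass finite generation through the resulting spectral sequences. The argument uses neither smoothness of $X_T$ nor weights.

\subsection{Applications}

Let $Y_n$ be $X_n$ or $X_n^{\fr}$. We also allow $Y_n$ to be the part of either space where $E$ is connected, or where the monodromies at the $x_t$ lie in a given union of conjugacy classes, or both.

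\begin{corollary} \label{cor:main}
Fix $i \ge 0$.
\begin{enumerate}
\item[(a)] One positive integer annihilates the torsion in $\rH_i(Y_n;\bZ)$ for every $n$.
\item[(b)] For any field $\bk$, the series $\sum_n \dim \rH_i(Y_n;\bk)\,t^n$ is rational, with denominator of the form $\prod_j(1-\lambda_jt)$ where $\lambda_j \in \bZ[\zeta_N]$. For $\bk=\bC$, the Hilbert series recording the $G^n$-actions is of class $\cK_N$ {\rm (}see \S\ref{ss:rep}{\rm )}.
\item[(c)] The partitions occurring in the $S_n$-representations $\rH_i(Y_n;\bQ)$ have a bounded number of rows.
\item[(d)] The $i$th rational Betti number of $Y_n/(G^n \rtimes S_n)$ is a quasi-polynomial in $n$ for $n \gg 0$.
\end{enumerate}
\end{corollary}

Let $\overline{H}_{\delta,\gamma}$ be the normalization of the Harris--Mumford space \cite{HM} of simply branched admissible covers of degree $\delta \ge 2$ and genus $\gamma$ of a genus $0$ curve, with unordered branch points.

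\begin{corollary} \label{cor:HM}
For fixed $\delta$ and $i$, the $i$th Betti number of $\overline{H}_{\delta,\gamma}$ is a quasi-polynomial in $\gamma$ for $\gamma \gg 0$.
\end{corollary}

The operations on $X_T$ are algebraic. Theorem~\ref{main} therefore also shows that only finitely many simple Hodge structures occur in $\rH_i(X_n;\bQ)$ as $n$ varies.

\begin{remark}
Take $G=\bZ/2$, $g=0$, $V$ a point, and all monodromies non-trivial. Then $Y_n$ is empty for odd $n$ and non-empty for even $n \ge 4$. No finitely generated $\FS^{\op}$-module vanishes in this pattern, so a congruence condition is necessary. In this example $b_2(\overline{H}_{2,\gamma})=\gamma$, so the Betti numbers in Corollary~\ref{cor:HM} need not be bounded.
\end{remark}

\subsection{Relation to previous work}

\begin{itemize}
\item For trivial $G$, finite generation of the rational homology of $X_n$ is due to Tosteson, for stable curves \cite{T1} and for stable maps \cite{T2}; see also \cite{Ch}. We take from \cite{T1} the ideas of acting by gluing rational tails and of rearranging trees by means of $\Mbar_{0,4}$.
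\item The closest result is \cite{CKT}, which treats $\rH_i(X_n;\bQ)$ when $G$ is abelian and $V$ is a point, using a different category. That paper and \cite{T1} give explicit bounds, which we do not.
\item There is a large literature on open Hurwitz spaces of the plane. See \cite{EVW,LL} for homological stability, \cite{BM} for quasi-polynomiality, and \cite{HMW} for representation stability under a hypothesis on the monodromy. Our Lemma~\ref{lem:H0} is a version of the Conway--Parker pigeonhole argument, as used in \cite{FV,EVW}.
\item The link between symmetric group coinvariants and vector fields appears in \cite{SST}. Corollaries~\ref{cor:main}(d) and~\ref{cor:HM} use a theorem of Feigin, Kanel-Belov, and Khoroshkin \cite{FKK}. Nothing else here depends on it.
\end{itemize}

\subsection{Open problems}

\subsubsection{Effective bounds}
Our use of noetherianity gives no bound on the degrees of generators. Is there a bound linear in $i$?

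\subsubsection{Other spaces}
We treat only targets of the form $[V/G]$, and we treat open Hurwitz spaces only with framings. Does Corollary~\ref{cor:main} hold for twisted stable maps to any proper Deligne--Mumford stack with projective coarse space? Does it hold for unframed covers of smooth closed curves?

\subsection{Outline}

In \S\ref{s:bg} we state the results we quote. In \S\ref{s:cat} we study $\FS_{G,N}^{\op}$, and in \S\ref{s:split} we construct its action on homology. The genus $0$ case is proved in \S\ref{s:zero}. The general case and the corollaries are proved in \S\ref{s:gen}.

\subsection{Notation}

\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $\zeta_N$ is a primitive $N$th root of unity.
\item $\FS_{1,N}$ is the subcategory of $\FS_{G,N}$ where $\rho=1$. Unless stated otherwise, a {\bf module} is a representation of $\FS_{1,N}^{\op}$ over $\bZ$.
\item Stacks are taken reduced, with the analytic topology. Homology is that of the stack, with integer coefficients by default. Rationally it agrees with that of the coarse space.
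\end{itemize}

\section{Background} \label{s:bg}

\subsection{Representations of categories} \label{ss:rep}

A representation of a category is a functor from it to $\bk$-modules. It is {\bf finitely generated} if it is a quotient of a finite sum of principal projectives (linearized representable functors). A category of representations is {\bf noetherian} if finite generation passes to subrepresentations. A power series is {\bf of class $\cK_N$} if it is a polynomial over $\bQ(\zeta_N)$ divided by a product of factors $1-\lambda$, where each $\lambda$ is a linear form with coefficients in $\bZ[\zeta_N]$.

The objects of $\FWS_{\bZ/N}$ are finite sets with a weight function to $\bZ/N$. A morphism is a surjection such that the weight of each point of the target is the sum of the weights in its fiber. For a finite group $\Gamma$ and complex representations $M_n$ of $\Gamma^n$, the {\bf Hilbert series} is
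\[
\sum_{n \ge 0}\ \sum_{U_1,\dots,U_n}[M_n:U_1\boxtimes\dots\boxtimes U_n]\,t_{U_1}\cdots t_{U_n},
\]
where the $U_j$ run over the irreducible representations of $\Gamma$.

\begin{theorem}[{\cite[\S\S 5.1, 6.4]{SS}}] \label{thm:SS}
\leavevmode
\begin{enumerate}
\item[(a)] The category of representations of $\FWS_{\bZ/N}^{\op}$ over a noetherian ring is noetherian.
\item[(b)] If $M$ is a finitely generated representation of $\FWS_{\bZ/N}^{\op}$ over a field, then
$\sum_n\sum_{w \colon [n]\to\bZ/N}\dim M([n],w)\,t_{w(1)}\cdots t_{w(n)}$ is of class $\cK_N$.
\item[(c)] If $\Gamma$ has exponent $N$, the Hilbert series of a finitely generated complex representation of $\FS_\Gamma^{\op}$ is of class $\cK_N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.21]{FKK}}] \label{thm:FKK}
Fix $\mu \in \bQ$. For $k \ge 1$, define an operator on $\bQ[y_1,\dots,y_r]$ by $e_k(y^b)=\sum_s(b_s+\mu)\,y_s^k\,y^b$. Every graded subspace stable under all the $e_k$ has a rational Hilbert series.
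\end{theorem}

\subsection{Homology relative to infinity}

By a {\bf space} we mean a separated Deligne--Mumford stack of finite type over $\bC$, or a framed variant of one. Each framed variant maps properly to such a stack and is a finite union of torus bundles over algebraic strata. For a space $Y$, put
\[
h_i(Y)=\rH_i\big(\mathrm{RHom}(\mathrm{R}\Gamma_c(Y,\bZ),\bZ)\big).
\]
This is the homology of a compactification of $Y$ relative to the complement of $Y$. The groups $h_i(Y)$ are finitely generated, vanish for $i<0$, and are covariant for proper maps. They equal $\rH_i(Y)$ when $Y$ is compact. Dualizing the standard properties of $\mathrm{R}\Gamma_c$ gives the following, all natural for proper maps.
\begin{enumerate}
\item[(H1)] For $Z \subset Y$ closed, there is an exact sequence $h_i(Z)\to h_i(Y)\to h_i(Y\setminus Z)$.
\item[(H2)] There is a K\"unneth short exact sequence for $h_*(Y\times Y')$.
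\item[(H3)] Let $Y'\to Y$ be a surjective fiber bundle with compact fibers, and let $Y^{(p)}$ be its $(p+1)$-fold fiber power. There is a descent spectral sequence $E^1_{p,q}=h_q(Y^{(p)})\Rightarrow h_{p+q}(Y)$.
\end{enumerate}

Say that $Y$ has {\bf depth $\ge e$} if $\rH^j_c(Y;\bF_p)=0$ for all $j<e$ and all primes $p$. By universal coefficients, this implies $h_j(Y)=0$ for $j<e$.

\begin{lemma} \label{lem:depth}
A space $Y$ has depth $\ge e$ in each of the following cases:
\begin{enumerate}
\item[(a)] it has a finite stratification whose strata have depth $\ge e$;
\item[(b)] it maps to another space with all fibers of depth $\ge e$;
\item[(c)] it is a locally trivial bundle, with compact and possibly stacky fibers, over a smooth affine variety $A$ of pure dimension $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the long exact sequence, and (b) from base change and the Leray spectral sequence. In (c), the direct images are local systems $L$. We have $\rH^j_c(A;L)=\rH_{2e-j}(A;L)$, and this vanishes for $j<e$ by the Andreotti--Frankel theorem.
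\end{proof}

\section{Categories of surjections with a congruence condition} \label{s:cat}

\subsection{Basic properties}

Let $P_S$ be the principal projective module at $S$. Let $Q_S$ be the module $T\mapsto\bZ[S^T]$, spanned by all functions $T\to S$. If $\#T>N\cdot\#S$, then any such function is constant on some $N+1$ points, and so it factors through a non-bijective morphism of $\FS_{1,N}$. Thus $Q_S$ is finitely generated. Morphisms preserve the image of a function and its fiber sizes modulo $N$, so $P_S$ is a summand of $Q_S$.

\begin{proposition} \label{prop:noeth}
Over a noetherian ring, the categories of representations of $\FS_{1,N}^{\op}$ and $\FS_{G,N}^{\op}$ are noetherian. A representation of $\FS_{G,N}^{\op}$ is finitely generated if and only if its restriction to $\FS_{1,N}^{\op}$ is.
\end{proposition}

\begin{proof}
The category $\FS_{1,N}$ is the full subcategory of $\FWS_{\bZ/N}$ on the sets with all weights equal to $1$. A submodule $K\subset P_S$ generates a subrepresentation of the corresponding principal projective of $\FWS_{\bZ/N}^{\op}$. By fullness, this subrepresentation restricts to $K$. Hence $P_S$ is noetherian by Theorem~\ref{thm:SS}(a). The principal projective of $\FS_{G,N}^{\op}$ at $S$ restricts to a submodule of $Q_{S\times G}$, which gives the remaining statements.
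\end{proof}

The {\bf shift} of a module $M$ is $(\Sigma M)(T)=M(T\amalg\{*\})$. The {\bf convolution} of two modules is
\[
(M\circledast M')(T)=\bigoplus_{T=T_1\amalg T_2}M(T_1)\otimes M'(T_2),
\]
where a morphism $\phi$ takes the summand $(T_1,T_2)$ to the summand $(\phi^{-1}T_1,\phi^{-1}T_2)$. Define $M\circledast_1M'$ in the same way, with $\Tor_1^{\bZ}$ in place of $\otimes$.

\begin{proposition} \label{prop:ops}
If $M$ and $M'$ are finitely generated, then so are $\Sigma M$, $M\circledast M'$, and $M\circledast_1M'$. Conversely, if $\Sigma M$ and $M(\emptyset)$ are finitely generated, then so is $M$.
\end{proposition}

\begin{proof}
We have $\Sigma Q_S=Q_S^{\oplus S}$ and $Q_S\circledast Q_{S'}=Q_{S\amalg S'}$, and both operations preserve surjections. Write $M=Q/K$, with $Q$ a finite sum of modules $Q_S$. Then $K$ is finitely generated, and $M\circledast_1M'$ is a submodule of $K\circledast M'$. For the converse, generators of $\Sigma M$ generate $M$ on all non-empty sets.
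\end{proof}

\subsection{Hilbert series}

\begin{proposition} \label{prop:hilb}
Let $M$ be a finitely generated representation of $\FS_{G,N}^{\op}$ over a field $\bk$.
\begin{enumerate}
\item[(a)] The series $\sum_n\dim M([n])\,t^n$ is of class $\cK_N$.
\item[(b)] If $\bk=\bC$, the Hilbert series of $M$ is of class $\cK_N$.
\item[(c)] If $\bk=\bQ$, then $\dim M([n])_{G^n\rtimes S_n}$ is a quasi-polynomial in $n$ for $n\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A finite presentation of $M$ over $\FS_{1,N}^{\op}$ also presents a representation of $\FWS_{\bZ/N}^{\op}$, which restricts to $M$. Apply Theorem~\ref{thm:SS}(b), and set all variables except $t_1$ to zero.

(b) Put $\Gamma=G\times\bZ/N$. Let $\chi$ be a faithful character of $\bZ/N$, and let $\epsilon_T\in\bC[(\bZ/N)^T]$ be the idempotent of $\chi^{\boxtimes T}$. For a surjection $\phi \colon T\to S$, the element $\epsilon_S\phi\epsilon_T$ equals $\phi\epsilon_T$ if $\phi$ lies in $\FS_{1,N}$, and is zero otherwise. So
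\[
\epsilon_S\,\bC[\Hom_{\FS_\Gamma}(T,S)]\,\epsilon_T=\bC[\Hom_{\FS_{G,N}}(T,S)],
\]
compatibly with composition. A finite presentation of $M$ therefore defines a finitely generated representation $M'$ of $\FS_\Gamma^{\op}$ with $\epsilon_TM'(T)=M(T)$. The Hilbert series of $M$ is obtained from that of $M'$ by setting some variables to zero. Now apply Theorem~\ref{thm:SS}(c).

(c) The coinvariants $T\mapsto M(T)_{G^T}$ form a finitely generated representation of $\FS_{1,N}^{\op}$. For any representation $K$ of $\FS_{1,N}^{\op}$ over $\bQ$, put $\overline K=\bigoplus_nK([n])_{S_n}$. This is an exact functor of $K$. It carries natural operators
\[
e_k=\frac1N\sum_{t\in[n]}\phi_t^* \qquad (k\ge1),
\]
where $\phi_t \colon [n+kN]\to[n]$ is any surjection whose only non-singleton fiber lies over $t$.

The space $\overline{P}_S$ has a basis of monomials $y^b$, where $y^b$ is the class of a function whose fiber over $s$ has size $1+Nb_s$. In this basis, $e_k$ is the operator of Theorem~\ref{thm:FKK} with $\mu=1/N$. So $\overline K$ has a rational Hilbert series for every $K\subset P_S$. By exactness, the same holds for every finitely generated $K$.

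The coefficients of this series are integers of polynomial growth. By Fatou's lemma on rational series over $\bZ$, the reciprocals of its poles are algebraic integers. All their conjugates have absolute value at most $1$, so they are roots of unity by Kronecker's theorem.
\end{proof}

\section{Splitting branch points} \label{s:split}

From now on we treat the unframed and framed cases together, and we omit the superscript ``$\fr$.'' A {\bf lift} of a smooth point of $C$ is a point of $E$ above it; in the framed case it includes a tangent ray. In the framed case all covers also carry rays at their nodes.

\subsection{Gluing}

The {\bf monodromy} of a smooth point $x\in E$ is the generator $m$ of its stabilizer that rotates the tangent line through the angle $2\pi/\#\langle m\rangle$. The {\bf type} of $x$ is the pair $(m,f(x))$.

Lifts $x$ and $x'$ of types $(m,v)$ and $(m^{-1},v)$ can be glued, by identifying $\gamma x$ with $\gamma x'$ for all $\gamma\in G$ \cite[\S 2.2]{JKK}. In the framed case, the new node receives the tensor product of the two rays. Conversely, a cover can be cut at a node of $C$. A choice of lift on one side then determines a unique lift on the other side such that gluing recovers the cover.

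The stack of admissible covers for a finite group is flat and proper over $\Mbar_{0,T}$, and \'etale over $\cM_{0,T}$ \cite[\S 3]{ACV}. For a subgroup $H\subset G$, a $G$-cover with an equivariant map to $G/H$ is the same as an $H$-cover. Also, framings do not change the set of connected components, since tori are connected. We obtain the following.

\begin{lemma} \label{lem:onto}
Every connected component of $X_{0,T}(G/H,0)$ surjects onto $\Mbar_{0,T}$. Over $\cM_{0,T}$, this map is a locally trivial bundle with compact fibers.
\end{lemma}

\subsection{The action on homology}

Let $m\in G$, and let $T$ be a set with $\#T\ge2$ and $\#T\equiv1 \pmod N$. Let $Z_m(T)$ be the space of pointed admissible $\langle m\rangle$-covers of genus $0$ curves marked by $T\amalg\{0\}$, with monodromy $m$ at $T$ and $m^{-1}$ at $0$. Since $m^{\#T}=m$, a smooth marked curve has exactly one such cover up to isomorphism, and it has a single point above each marking. So $Z_m(T)$ is non-empty and connected, by Lemma~\ref{lem:onto}.

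Given $D\in Z_m(T)$ and a point $v\in V$ fixed by $m$, form the $G$-cover $G\times_{\langle m\rangle}D$. Mark it using the points of $D$, and map it to $V$ by $(\gamma,z)\mapsto\gamma v$. We call this a {\bf cyclic tail}. Its marking $0$ can be glued to any lift of type $(m,v)$, and its other markings all have type $(m,v)$.

Let $\phi \colon T\to S$ be a morphism in $\FS_{1,N}$. For each $s$ with $\#\phi^{-1}(s)>1$ and each $m\in G$, choose a point of $Z_m(\phi^{-1}(s))$. Gluing the corresponding cyclic tails at the $x_s$ gives a map $X_S\to X_T$, which we call a {\bf splitting map} for $\phi$. Any two splitting maps for $\phi$ are homotopic, because the spaces $Z_m$ are connected. A composite of splitting maps is a splitting map, because gluing members of the $Z_m$ produces a nodal member of $Z_m$. Thus $\rH_i(X)$ is a module.

Translating $x_s$ by $\gamma\in G$ and then splitting has the same effect as splitting, with conjugate tails, and then translating all the new markings by $\gamma$. So $\rH_i(X)$ is a representation of $\FS_{G,N}^{\op}$: the morphism $(\phi,\rho)$ acts by a splitting map for $\phi$, followed by $x_t\mapsto\rho(t)^{-1}x_t$.

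More generally, a {\bf system} is a family of spaces $Y_T$ equipped with proper splitting maps that are closed under composition and unique up to proper homotopy. For a system $Y$, the groups $h_i(Y_T)$ form a module $h_i(Y)$. Systems have a convolution
\[
(Y\circledast Y')_T=\coprod_{T=T_1\amalg T_2}Y_{T_1}\times Y'_{T_2}.
\]
If $h_j(Y)$ and $h_j(Y')$ are finitely generated for all $j\le i$, then so is $h_j(Y\circledast Y')$, by (H2) and Proposition~\ref{prop:ops}.

\subsection{Families of systems}

Let $Y$ be a system and let $\cU$ be a space. Suppose we have proper maps $Y_T\to\cU$ that commute with the splitting maps and their homotopies. A {\bf trivialization} is a surjective fiber bundle $\cU'\to\cU$ with compact fibers, together with isomorphisms
\[
Y_T\times_{\cU}\cU'_\alpha\cong\cU'_\alpha\times(F_\alpha)_T
\]
over $\cU'_\alpha$ that are compatible with splitting maps. Here $\cU'_\alpha$ runs over the connected components of $\cU'$, and each $F_\alpha$ is a system of compact spaces. Write $\cU^{(p)}$ for the $(p+1)$-fold fiber power of $\cU'$ over $\cU$.

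\begin{lemma} \label{lem:family}
Suppose we have a trivialization in which every $\cU^{(p)}$ has depth $\ge e$.
\begin{enumerate}
\item[(a)] We have $h_i(Y)=0$ for $i<e$.
\item[(b)] If all $\rH_j(F_\alpha)$ with $j\le i-e$ are finitely generated, then so is $h_i(Y)$.
\item[(c)] If all $\rH_j(F_\alpha)$ with $j<i$ are finitely generated, then so is the cokernel of
\[
\bigoplus_\alpha h_0(\cU'_\alpha)\otimes\rH_i(F_\alpha)\to h_i(Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU^{(p)}_\alpha$ be the preimage of $\cU'_\alpha$ under the first projection. By (H3), there is a spectral sequence of modules
\[
E^1_{p,q}=\bigoplus_\alpha h_q(\cU^{(p)}_\alpha\times F_\alpha)\ \Longrightarrow\ h_{p+q}(Y).
\]
By (H2), $E^1_{p,q}$ is built from the modules $h_a(\cU^{(p)}_\alpha)\otimes\rH_b(F_\alpha)$ with $a+b=q$, and from the corresponding $\Tor_1$ terms with $a+b=q-1$. These vanish for $a<e$, and they are finitely generated whenever $\rH_b(F_\alpha)$ is. With Proposition~\ref{prop:noeth}, this gives (a) and (b).

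In the situation of (c), the terms $E^1_{p,i-p}$ with $p\ge1$ are finitely generated. So is the quotient of $E^1_{0,i}$ by the terms with $(a,b)=(0,i)$. This gives (c).
\end{proof}

\section{Covers of genus zero curves} \label{s:zero}

\subsection{Branches}

Fix a subgroup $H\subset G$. For $r=1,2$, consider the system
\[
T\mapsto X_{0,T\amalg[r]}(G/H,0).
\]
The $r$ extra markings are called {\bf roots}, and they are never split. We call the points of these spaces {\bf branches}.

When $r=1$ and $T=\{t\}$ this space is empty, and we replace it by a space of {\bf degenerate branches}. A degenerate branch with root type $(m^{-1},v)$ is a coset $\gamma\langle m\rangle$. Gluing it to a lift $x$ of type $(m,v)$ means setting $x_t=\gamma x$. A splitting map takes it to the cyclic tail for $(\gamma m\gamma^{-1},\gamma v)$, with root translated by $\gamma^{-1}$.

In the framed case, a degenerate branch is an element $(\gamma,\theta)$ of $G\times_{\langle m\rangle}S^1$. The rotation $\theta$ is applied to the ray of $x_t$ in the first rule, and to the ray of the root in the second. With these conventions, gluing a branch commutes with splitting maps.

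A {\bf branch system} is one of these two systems, or the part of one where some of the roots have prescribed types. Such a part is open and closed, and its homology is a direct summand.

\begin{theorem} \label{thm:branch}
For every branch system $B$ and every $i$, the module $\rH_i(B)$ is finitely generated.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:branch}}

On non-empty sets, the system with two roots is the shift of the system with one root. By Proposition~\ref{prop:ops}, we may therefore take $B$ to be the full system with one root, which we label $0$.

\begin{lemma} \label{lem:H0}
The module $\rH_0(B)$ is finitely generated.
\end{lemma}

\begin{proof}
Suppose $\#T>N(\#G)^2+1$. By Lemma~\ref{lem:onto}, any component of $B_T$ contains a cover $E\to C$ with $C$ smooth. Choose an unmarked point $b\in C$ and a point $\tilde b\in E$ above it. Choose arcs from $b$ to the $p_t$ that are disjoint away from $b$ and avoid $p_0$. Lift the arcs starting at $\tilde b$, and let $z_t$ be the endpoints. Let $m_t$ be the monodromy of $z_t$, and choose $\gamma_t$ with $x_t=\gamma_tz_t$ as points of $E$.

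There is a subset $T_0\subset T$ of size $N+1$ on which $(m_t,\gamma_t)$ takes a constant value $(m,\gamma)$. Let $\Delta$ be a thin disc containing the arcs indexed by $T_0$ and no other markings. The fundamental group of $\Delta$ minus the markings is generated by loops with monodromy $m$. Hence the component of $E|_\Delta$ through $\tilde b$ is an $\langle m\rangle$-cover, and it contains the $z_t$ for $t\in T_0$. Its translate by $\gamma$ contains the corresponding $x_t$.

Now degenerate $C$ by pinching $\partial\Delta$. By properness, the cover has a limit in the same component of $B_T$. In the limit, the part over $\Delta$ is a cyclic tail with markings $T_0$. So our component meets the image of a splitting map for $T\to T/T_0$.
\end{proof}

We proceed by induction on $i$. Let $i>0$, and assume that $\rH_j(B)$ is finitely generated for $j<i$. Put $A=\rH_0(B)$ and $M=\rH_i(B)$. Both modules are graded by the type of the root.

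Let $u$ be a point of $X_{0,\{0,\dots,k\}}(G/H,0)$. Gluing branches to its markings $1,\dots,k$ defines an operation $u(\xi_1,\dots,\xi_k)$ on homology classes with the appropriate root types. This operation depends only on the connected component of $u$. For a graded submodule $K\subset M$, let $A*K$ be the span of all classes $u(a,\xi)$ with $k=2$, $a\in A$, and $\xi\in K$. It is a quotient of a finite sum of summands of $A\circledast K$. So $A*K$ is finitely generated whenever $K$ is.

\begin{lemma} \label{lem:root}
The module $M/(A*M)$ is finitely generated.
\end{lemma}

\begin{proof}
We may ignore sets $T$ with one element. Let $Y^k_T\subset B_T$ be the locus where the component of $C$ containing the root has exactly $k$ other special points. Here $k\ge2$. The number $k$ is preserved by splitting maps, and it can only drop under specialization. In particular, $Y^2$ is closed.

Restricting the cover to the root component gives a map $Y^k_T\to\cU$. Here $\cU$ parametrizes covers of smooth rooted genus $0$ curves, mapping to $G/H$, with $k$ further markings that are unordered and have no chosen lifts. Let $\cU'\to\cU$ be obtained by ordering these markings and choosing lifts. Thus $\cU'$ is the locus of smooth curves in $X_{0,\{0,\dots,k\}}(G/H,0)$. Cutting and gluing at the $k$ markings give a trivialization, in which each $F_\alpha$ is a convolution of $k$ parts of $B$ with prescribed root types.

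By Lemma~\ref{lem:onto}, each $\cU^{(p)}$ is a bundle with compact fibers over $\cM_{0,k+1}$. The latter is smooth and affine of dimension $k-2$, so $\cU^{(p)}$ has depth $\ge k-2$. By Lemma~\ref{lem:family}(a),(b) and the inductive hypothesis, $h_i(Y^k)$ vanishes for $k>i+2$ and is finitely generated for $k\ge3$. So (H1) shows that $\rH_i(Y^2)\to M$ has finitely generated cokernel.

Finally, apply Lemma~\ref{lem:family}(c) to $Y^2$, and apply (H2) to each $F_\alpha$. Up to a finitely generated cokernel, $\rH_i(Y^2)$ is spanned by classes $u(a,\xi)$ and $u(\xi,a)$ with $a\in A$ and $\xi\in M$. The second kind is a case of the first, by interchanging the markings $1$ and $2$ of $u$.
\end{proof}

\begin{lemma} \label{lem:assoc}
For any graded submodule $K\subset M$, we have $A*(A*K)\subset A*K$.
\end{lemma}

\begin{proof}
We have $u(a,u'(a',\xi))=w(a,a',\xi)$, where $w$ is a cover of the curve whose node separates $\{0,1\}$ from $\{2,3\}$. By Lemma~\ref{lem:onto}, the connected component of $w$ also contains a cover $w'$ of the curve whose node separates $\{0,3\}$ from $\{1,2\}$. Cut $w'$ at its node into covers $u_1$ and $u_2$, with $u_1$ containing the root. Then
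\[
w(a,a',\xi)=w'(a,a',\xi)=u_1(u_2(a,a'),\xi),
\]
and $u_2(a,a')$ lies in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
By Lemma~\ref{lem:root}, there is a finitely generated graded submodule $K$ with $M=K+A*M$. We show by induction on $\#T$ that $M(T)=(K+A*K)(T)$. Since $A(\emptyset)=0$, the group $(A*M)(T)$ involves $M$ only on smaller sets. It is therefore contained in $(A*K+A*(A*K))(T)$, which equals $(A*K)(T)$ by Lemma~\ref{lem:assoc}. Thus $M=K+A*K$ is finitely generated.
\end{proof}

\section{Covers of arbitrary curves} \label{s:gen}

\subsection{The core of a cover}

Let $R$ be a set with three elements, and put $Y_T=X_{g,T\amalg R}(V,d)$. The markings in $R$ are never split. Their purpose is to ensure that we can forget $T$.

Forgetting the cover and the markings in $T$, and then stabilizing, gives a point $(C_0,(q_r)_{r\in R},\bar f_0)$ of $\Mbar_{g,R}(W,d)$ and a contraction $c \colon C\to C_0$. Put
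\[
A=\{c(p_t) : t\in T\}\subset C_0.
\]
By stability, $c$ is an isomorphism over $C_0\setminus A$. Call a point of $C_0$ {\bf special} if it is a node or one of the $q_r$. For $a\in A$, the fiber $c^{-1}(a)$ is as follows.
\begin{itemize}
\item If $a$ is not special, it is a single marking $p_t$, or a genus $0$ curve attached at one point.
\item If $a=q_r$, it is a genus $0$ curve containing $p_r$ and attached at one point.
\item If $a$ is a node, it is a genus $0$ curve attached at two points.
\end{itemize}
The remaining components of $C$ form the normalization $C'$ of $C_0$ at the nodes in $A$. Let $A'\subset C'$ be the preimage of $A$. The {\bf core} of our cover consists of $(C_0,q,\bar f_0)$, the set $A$, the restricted cover $E'\to C'$ with its map $f' \colon E'\to V$, and the lifts $x_r$ of those $q_r$ not in $A$. Splitting maps do not change the core.

For $w\in W$, let $s(w)$ be the order of the stabilizer of a point of $V$ above $w$. The function $s$ is upper semicontinuous, and $V\to W$ is a covering map over each level set of $s$. Put
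\[
k=\#A,\qquad \ell=\#\{a\in A : a\text{ is special}\}+\sum_{a\in A}s(\bar f_0(a)).
\]
The number $k$ can only drop under specialization. Where $k$ is constant, $A$ is locally a union of $k$ disjoint sections, and so $\ell$ is upper semicontinuous there. Thus the level sets $Y^{k,\ell}_T$ stratify $Y_T$, and each $Y^{k,\ell}$ is a system.

Locally on a stratum, $\ell$ is a constant sum of upper semicontinuous terms, so each term is locally constant. That is, for each point $a$ of $A$, both its specialness and the number $s(\bar f_0(a))$ are locally constant.

Let $\cU=\cU^{k,\ell}$ parametrize all data of the kind making up a core, with invariants $k$ and $\ell$. It does not depend on $T$. It is a space in our sense: after ordering $A'$, a core is a disjoint union of equivariant stable maps, subject to locally closed conditions on the images of the markings in $W$.

The nodes joining $C'$ to the fibers $c^{-1}(a)$ vary continuously along a stratum. Indeed, suppose new components entered a fiber in a limit. Since $k$ and specialness are constant, they would bring no new markings or attaching points, and so one of them would be unstable. We can therefore cut at these nodes in families, and we obtain maps $Y^{k,\ell}_T\to\cU$.

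Let $\cU'\to\cU$ parametrize the following choices: an ordering $a_1,\dots,a_k$ of $A$; an ordering of the two preimages of each node in $A$; and a lift to $E'$ of each point of $A'$. We require the two lifts over a node to have the same image in $V$. This requirement can always be met. It is an open and closed condition, because $s(\bar f_0(a))$ is locally constant. So $\cU'\to\cU$ is a surjective fiber bundle with compact fibers, which are finite in the unframed case.

\begin{lemma} \label{lem:triv}
The system $Y^{k,\ell}$ has a trivialization over $\cU'$ in which each $F_\alpha$ is a convolution of $k$ branch systems.
\end{lemma}

\begin{proof}
Let $v_j\in V$ be the image of the chosen lifts over $a_j$. On a component $\cU'_\alpha$, the stabilizer $H_j$ of $v_j$ is constant, and so are the monodromies of the lifts.

The part of $E$ over $c^{-1}(a_j)$ maps to the orbit $Gv_j=G/H_j$. After cutting, it is a branch for $H_j$, with prescribed types at the roots along which it was attached. In the first of the three cases above it has one root, and it is degenerate if $c^{-1}(a_j)$ is a point. In the other two cases it has two roots; in the second case, the second root is $x_r$.

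Conversely, take a point of $\cU'_\alpha$ and any $k$ such branches whose marking sets partition $T$. Gluing gives a point of $Y^{k,\ell}_T$ with the given core and choices. The two constructions are mutually inverse, on objects and on isomorphisms, and they commute with splitting maps.
\end{proof}

\subsection{Cores with many branches}

\begin{lemma} \label{lem:vanish}
There is a constant $\kappa$, depending only on $G$, $V$, $g$, and $d$, such that $\cU^{(p)}$ has depth $\ge k-\kappa$ for all $k$, $\ell$, and $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:depth}(b), it suffices to treat the fiber of $\cU^{(p)}$ over a point $(C_0,q,\bar f_0)$ of $\Mbar_{g,R}(W,d)$. Let $\Omega\subset C_0$ consist of the special points, one smooth point on each irreducible component, and the smooth points at which $s\circ\bar f_0$ is not locally constant.

The points of the last kind are isolated points in fibers of the closed substacks $\{s\circ\bar f_0\ge j\}$ of the universal curve. The fibers of a morphism of finite type stacks have boundedly many irreducible components. So $\#\Omega\le\kappa$ for some constant $\kappa$.

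The curve $C^\circ=C_0\setminus\Omega$ is smooth and affine, and $\widetilde C=C^\circ\times_WV$ is topologically a finite covering space of it. Stratify our fiber according to the set $A\cap\Omega$. A stratum maps to the space of subsets of $C^\circ$ of size
\[
e=k-\#(A\cap\Omega)\ge k-\kappa.
\]
This configuration space is smooth and affine of dimension $e$, since it is the quotient of the complement of a divisor in $(C^\circ)^e$ by a free action of $S_e$. By Lemma~\ref{lem:depth}(a),(c), it is enough to show that the stratum is a locally trivial bundle over it with compact fibers. We may check this for $\cU$ in place of $\cU^{(p)}$.

Fixing $\ell$ only selects some components of the configuration space. Over $C^\circ\setminus A$, the pair $(E',f')$ is a principal $G$-bundle together with an equivariant map of covering spaces to $\widetilde C$. By the Riemann existence theorem and the properness of $V$, any such topological pair extends uniquely to a branched cover of the normalization of $C'$ with a map to $V$. The remaining data of the core are identifications over nodes, lifts, and rays. These data, and the conditions on them, are all located over $\Omega$.

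Hence the cores with a given $A$ form a compact space, which is a finite groupoid in the unframed case. A compactly supported isotopy of $C^\circ$ moving $A$ lifts uniquely to $\widetilde C$ and does nothing near $\Omega$. It therefore transports all of these data. This gives the required local trivializations.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thm:branch} and Lemma~\ref{lem:triv}, the systems $F_\alpha$ have finitely generated homology in every degree. So every $h_i(Y^{k,\ell})$ is finitely generated, by Lemma~\ref{lem:family}(b). By Lemmas~\ref{lem:vanish} and~\ref{lem:family}(a), it vanishes for $k>i+\kappa$.

Each $Y_T$ has finitely many strata, so (H1) shows that $h_i$ vanishes on the open locus $k>i+\kappa$. The closed complement consists of boundedly many strata, since $\ell\le k(\#G+1)$. By (H1) and Proposition~\ref{prop:noeth}, the module $\rH_i(Y)=\Sigma^3\rH_i(X)$ is finitely generated. Hence $\rH_i(X)$ is finitely generated, by Proposition~\ref{prop:ops}. By Proposition~\ref{prop:noeth}, it is finitely presented over $\FS_{G,N}^{\op}$.
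\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Splitting and translating markings preserve the set of conjugacy classes of the monodromies. They also preserve $\pi_0(E)$, because each connected component of a cyclic tail is attached at a single point. So in all cases the representation $M_i$ given by the $i$th homology is a summand of one in Theorem~\ref{main}.

(a) The torsion of $M_i$ is a subrepresentation, so it is finitely generated. A common multiple of the orders of its generators annihilates it.

(b) By universal coefficients, homology over $\bk$ is an extension of $\Tor_1^{\bZ}(M_{i-1},\bk)$ by $M_i\otimes\bk$. In characteristic $p$ the former is $M_{i-1}[p]\otimes\bk$, and in characteristic $0$ it vanishes. Both terms are finitely generated, so Proposition~\ref{prop:hilb}(a),(b) applies.

(c) The representation $M_i([n])\otimes\bQ$ is a quotient of a sum of representations $(\bQ^S)^{\otimes n}$ with $\#S$ bounded. By Schur--Weyl duality, these involve only partitions with at most $\#S$ rows.

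(d) The rational homology of the quotient is the space of coinvariants. Apply Proposition~\ref{prop:hilb}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HM}]
Take $G=S_\delta$, $g=0$, and $V$ a point. Let $Y_n$ be the space of unframed connected covers whose monodromies are transpositions. By \cite[\S 4.2]{ACV}, for $n=2\gamma+2\delta-2$ the coarse space of $Y_n/(G^n\rtimes S_n)$ is $\overline{H}_{\delta,\gamma}$. Apply Corollary~\ref{cor:main}(d).
\end{proof}

\end{document}
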